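\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Zpbar}{\overline{\mathbb{Z}}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\scrO}{\mathscr{O}}
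\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Frss}{\mathrm{Fr\text{-}ss}}
\newcommand{\intal}{\mathrm{intal}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\begin{document}
\title{Specializations of families of Galois representations without purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saha's purity theorem says that pure specializations preserve the structure of a $p$-adic big Galois representation of the Weil group of an $\ell$-adic field, where $\ell\neq p$. We remove the purity hypothesis. We give a necessary and sufficient combinatorial condition for a representation over an algebraically closed field, of characteristic $0$ or $p$, to be a specialization of a big Galois representation with prescribed structure. The dimension, the prime $p$ and the ramification are arbitrary, and Frobenius need not act semisimply. As applications, we find the inertial types of all the lifts of any mod $p$ representation, identify the exact range of validity of Saha's theorem, and treat reducible specializations of pseudorepresentations.
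\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A Hida family or an eigenvariety gives, at each finite place not dividing $p$, a family of local Galois representations. Saha \cite[Theorems 1.1, 4.1]{Saha} proved that a pure member of such a family has the same structure as the generic member. In particular, monodromy ranks, Euler factors and automorphic types are interpolated at the pure points.

Purity is not available at a general non-classical point. It has no meaning at a point of characteristic $p$, such as the closed point of a Hida family. At such points the structure can change: monodromy can disappear, and in characteristic $p$ ramification of finite order can also turn into unipotent ramification. The goal of this article is to determine exactly which changes occur.

\subsection{Purity for families and related results}
In characteristic zero, monodromy can only decrease under specialization (see \cite[\S 7.8]{BC}, \cite[\S 4.5]{EH}). For \emph{Frobenius-semisimple} representations, a converse follows from Zelevinsky's description of the closures of graded nilpotent orbits \cite{Zel}. A representation $V$ with $\Hom(V,V(1))=0$ is unobstructed, and pure representations have this property (\cite[Lemma 1.3.2]{BLGGT}).

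In characteristic $p$ and dimension two, the possible degenerations were classified by Carayol \cite{Car} and Livn\'e \cite{Liv}, and Shotton \cite{Sh1} computed the deformation rings of fixed type for odd $p$. In any dimension, Clozel, Harris and Taylor \cite[\S 2.4.4]{CHT} constructed minimally ramified lifts. Shotton \cite{Sh2} related the cycles of the special fibres of the rings of fixed type to one another. In \cite{Sh3} he computed these rings at a sufficiently general point of each component of the moduli space of mod $p$ tame parameters.

These results leave open the question of which components of the moduli space pass through an \emph{arbitrary} point. We show that the answer depends only on a multisegment attached to the point, and we make it explicit. To our knowledge this is new both in characteristic $p$ and, for representations which are not Frobenius-semisimple, in characteristic zero.

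\subsection{Statement of the specialization theorem}\label{SubSec: statement}
Let $p\neq\ell$ be primes. Let $K$ be a finite extension of $\Q_\ell$, with Weil group $W_K$, inertia group $I_K$ and residue field of cardinality $q$. We write $V(j)$ for the twist of $V$ by the $j$-th power of the cyclotomic character. As in \cite{Saha}, a \emph{big Galois representation} is a monodromic representation (see \S\ref{SubSec: notations}) of $W_K$ on a finite free module $\calT$ over a domain $\calR\supset\Z_p$. Let $\calV$ be its extension to an algebraic closure of the fraction field. After replacing $\calR$ by an integral extension, we may assume that $\calR\supset\Zpbar$ and that
\begin{equation}\label{Eqn: generic}
\WD(\calV)^\Frss\simeq\bigoplus_{i=1}^\nu\Sp_{t_i}(\chi_i\otimes\rho_i).
\end{equation}
Here the $\chi_i:W_K\to\calR^\times$ are unramified characters and the $\rho_i$ are irreducible representations over $\Qpbar$ with finite image (\cite[equation (4.1)]{Saha}).

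Throughout, $k$ is an algebraically closed field which is a $\Zpbar$-algebra. Its characteristic is $0$ or $p$.

\begin{definition}
A \emph{shape} over $k$ is a family $\bd=(\psi_i,\rho_i,t_i)_{1\le i\le\nu}$, where $\psi_i:W_K\to k^\times$ is an unramified character, $\rho_i$ is as above and $t_i\geq1$. Let $V$ be a monodromic representation of $W_K$ over $k$. A \emph{lift of $V$ of shape $\bd$} is a big Galois representation $\calT$ satisfying \eqref{Eqn: generic}, together with a $\Zpbar$-algebra homomorphism $\lambda:\calR\to k$ such that $\calT\otimes_{\calR,\lambda}k\simeq V$ and $\lambda\circ\chi_i=\psi_i$ for all $i$. The \emph{inertial type} of the lift is the multiset of the pairs $(\rho_i|_{I_K},t_i)$.
\end{definition}

Note that the specialization is required to be isomorphic to $V$ itself, without any semisimplification.

A \emph{segment} is a pair $(\xi,t)$, where $\xi$ is the class of an irreducible monodromic representation over $k$ and $t\ge1$. A \emph{multisegment} is a finite formal sum $\fm=\sum_i(\xi_i,t_i)$ of segments. Terms with $t_i=0$ are to be omitted whenever they appear. For $j\geq0$, put
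$$\rk_j\fm=\sum_i\sum_{j\le a<t_i}[\xi_i(a)]$$
in the Grothendieck group. We write $\fm\preceq\fn$ if $\rk_0\fm=\rk_0\fn$ and $\rk_j\fm\le\rk_j\fn$ coefficientwise for all $j$.

Let $\rad^jV$ be the radical series of $V$ as an $I_K$-module. There is a unique multisegment $\fm(V)$ such that $\rk_j\fm(V)=[\rad^jV]$ for all $j$ (see \S\ref{SubSec: multisegments}). If $\chr k=0$, then $\fm(V)=\sum(\xi_i,t_i)$ means that $\WD(V)^\Frss\simeq\bigoplus\Sp_{t_i}(\xi_i)$.

Let $\overline\rho_i$ be the semisimplification of the extension to $k$ of a stable $\Zpbar$-lattice in $\rho_i$.

\begin{definition}\label{Defn: fusion}
A \emph{fusion} of $\bd$ is a multisegment $\sum_J(\xi_J,t_J)$, indexed by the blocks $J$ of a partition of $\{1,\dots,\nu\}$, such that for every $J$ the following hold.
\begin{enumerate}[(i)]
\item The representations $\rho_i|_{I_K}$, $i\in J$, are pairwise non-isomorphic.
\item $\xi_J$ is a constituent of $\psi_i\otimes\overline\rho_i$ for every $i\in J$.
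\item $t_J\dim\xi_J=\sum_{i\in J}t_i\dim\rho_i$.
\end{enumerate}
\end{definition}

If $\chr k=0$, then (i) and (ii) force the blocks to be singletons, and the only fusion is $\sum_i(\psi_i\otimes\rho_i,t_i)$.

\begin{theorem}[Specializations of big Galois representations]\label{Thm: main}
Let $V$ be a monodromic representation of $W_K$ over $k$ and let $\bd$ be a shape over $k$. Then the following are equivalent.
\begin{enumerate}
\item $V$ has a lift of shape $\bd$.
\item $\fm(V)\preceq\fn$ for some fusion $\fn$ of $\bd$.
\end{enumerate}
If these conditions hold and $k=\Fpbar$, then there is such a lift with $\calR=\Zpbar$.
\end{theorem}

The implication (1)$\Rightarrow$(2) constrains every specialization of every big Galois representation. The converse says that there is no further constraint. In particular, in characteristic zero, Frobenius-semisimplification does not affect the shapes of the lifts. The analogous assertion fails for symplectic representations (remark \ref{Remark: symplectic}).

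\subsection{Applications}

\subsubsection{Rigid specializations}
Saha's theorem corresponds to the case in which condition (2) leaves no freedom.

\begin{theorem}\label{Thm: rigid}
All the lifts of $V$ have the same inertial type if and only if
$$\Hom_{W_K}(V,V(1))=0.$$
When this holds and $V$ has a lift of shape $\bd$, each $\overline\rho_i$ is irreducible and
\begin{equation}\label{Eqn: rigid}
\fm(V)=\sum_i(\psi_i\otimes\overline\rho_i,t_i).
\end{equation}
When it fails and $\chr k=0$, there is a lift of $V$ for which the rank of some power of the monodromy drops under specialization.
\end{theorem}

For pure $V$ over $\Qpbar$, equation \eqref{Eqn: rigid} is part (2) of \cite[Theorem 1.1]{Saha}, from which parts (1), (3), (4) follow. The last assertion of that theorem also follows, because $\dim\Hom(V,V(1))$ cannot decrease under specialization. The sufficiency of the vanishing condition can also be obtained from deformation theory (\cite[\S 1.3]{BLGGT}, \cite[\S 2.4.4]{CHT}). We give complements for rings which are not domains in proposition \ref{Prop: local rings}, and for pseudorepresentations in theorem \ref{Thm: pseudo}.

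\subsubsection{Lifts of mod $p$ representations}
Theorems on changing the level of automorphic Galois representations, such as \cite[Theorem 4.4.1]{BLGGT}, take local lifts as their input. Theorem \ref{Thm: main} says which inputs exist away from $p$. Namely, a continuous representation $\overline r:\mathrm{Gal}(\overline K/K)\to\GL_n(\Fpbar)$ has a lift to $\Zpbar$ of inertial type $(\rho_i|_{I_K},t_i)_i$ if and only if, for some $\psi_i$, the shape $(\psi_i,\rho_i,t_i)_i$ has a fusion $\fn\succeq\fm(\overline r)$.

We work out an example in theorem \ref{Thm: q=1}. It shows that when $q\equiv1\bmod p$, every $\overline r$ with trivial semisimplification has a Steinberg lift. This special case is a mixed characteristic relative of the irreducibility of the variety of commuting nilpotent matrices (\cite{Bar}, \cite{Pre}). We do not determine the number of irreducible components of a given type in the lifting ring of $\overline r$.

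\subsection{Organization}
In \S\ref{Sec: local}, we reduce to representations of a tame quotient of $W_K$. Section \ref{Sec: chains} is the main step and constructs the lifts with unipotent inertia. We write $V$ as a quotient of two lattices and argue by induction in the affine Weyl group. The induction step, lemma \ref{Lemma: convolution}, is modelled on an irreducibility result of Bezrukavnikov and Riche \cite[Proposition 2.9.4]{BR} for the Grothendieck--Springer resolution. Closure relations in that setting are studied in \cite[\S 2.3]{BHS} and \cite{Mow}. Our dimension estimate uses that $q$ has infinite order, so we work over $\Z_p$ even when $V$ has characteristic $p$.

In \S\ref{Sec: main}, we prove theorem \ref{Thm: main} by comparing special fibres at their generic points. The idea of working at such points is taken from Shotton \cite{Sh2,Sh3}. Sections \ref{Sec: rigid}, \ref{Sec: pseudo} and \ref{Sec: mod p} contain the applications.

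\subsection{Notations}\label{SubSec: notations}
Let $t_p:I_K\to\Z_p$ be the $p$-adic tame character and $Q_K$ its kernel. A representation of $W_K$ on a finite projective module over a $p$-torsion free $\Z_p$-algebra is \emph{monodromic} if an open subgroup of $I_K$ acts by $\exp(t_p(\cdot)N)$, for a nilpotent operator $N$ defined after inverting $p$. Over a field of characteristic $p$, monodromic means trivial on an open subgroup of $I_K$. Specializations of monodromic representations are monodromic. The Weil-Deligne representation $\Sp_t(r)$ is $r\oplus r(1)\oplus\dots\oplus r(t-1)$, where $N$ maps each summand isomorphically to the next and kills the last.

For a domain $R$, we write $R^\intal$ for its integral closure in an algebraic closure of its fraction field. Suppose $R$ contains the ring of integers $\calO\subset\Zpbar$ of a finite extension of $\Q_p$. Then any $\calO$-algebra homomorphism $R\to k$ extends to $R^\intal$, and the extension is $\Zpbar$-linear for a suitable $\calO$-embedding $\Zpbar\to R^\intal$. So it suffices to construct lifts over such rings $R$.

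\section{Local Galois representations}\label{Sec: local}

The group $\Gamma_K=W_K/Q_K$ is a semidirect product $\sigma^{\Z_p}\rtimes\phi^\Z$, where $\phi$ is an \emph{arithmetic} Frobenius and $\phi\sigma\phi^{-1}=\sigma^q$. A monodromic representation of $\Gamma_K$ is the same as a pair of automorphisms $(\sigma,\phi)$ satisfying this relation, with $\sigma^{p^c}$ unipotent for some $c$. We call it \emph{unipotent} if $\sigma$ is unipotent. We identify an unramified character with its value at $\phi$. Put
$$x=\sigma-1,\qquad f(x)=(1+x)^q-1=qx+\cdots,$$
so that $\phi x=f(x)\phi$.

\subsection{Reduction to the tame case}\label{SubSec: tame}
Put $(H,C)=(Q_K,\Zpbar)$ if $\chr k=p$, and $(H,C)=(I_K,\Qpbar)$ if $\chr k=0$. In the second case, let $H$ act on monodromic representations through their Weil-Deligne parametrizations. In both cases $H$ acts through finite quotients whose orders are invertible in $C$.

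Choose a representative $\theta$ of each $W_K$-orbit of smooth irreducible $\Qpbar$-representations of $H$. Its stabilizer is the Weil group of a finite extension $K_\theta$ of $K$, and $\theta$ extends to a representation $\widetilde\theta$ of $W_{K_\theta}$ over $C$. For $H=Q_K$ this is \cite[Lemma 2.4.11]{CHT}. For $H=I_K$ it holds because $W_{K_\theta}/I_K\simeq\Z$. After an unramified twist, $\widetilde\theta$ has finite image. By Clifford theory (\cite[\S 2.4.4]{CHT}), every monodromic representation $M$ over a $C$-algebra decomposes as
\begin{equation}\label{Eqn: Clifford}
M\simeq\bigoplus_\theta\Ind_{W_{K_\theta}}^{W_K}(\widetilde\theta\otimes M_\theta),\qquad M_\theta=\Hom_H(\widetilde\theta,M).
\end{equation}
The functor $M\mapsto(M_\theta)_\theta$ is an equivalence onto finitely supported families of monodromic representations of the groups $\Gamma_{K_\theta}$, which are required to be unipotent if $H=I_K$. For $V$ over $k$, all the $V_\theta$ are unipotent.

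This equivalence commutes with base change and with unramified twists. Clifford theory applies in the same way to the inertia groups. So over a field the equivalence respects radical series, and two representations are isomorphic on inertia if and only if all their $\theta$-components are. It therefore respects multisegments, the order $\preceq$, fusions, inertial types and the vanishing of $\Hom(V,V(1))$.

Given a lift of $V$, we may localize $\calR$ at $\ker\lambda$. Then $\calR$ is a $C$-algebra, each $\calT_\theta$ is free, and we get lifts of the $V_\theta$. Conversely, lifts of the $V_\theta$ over domains $\calR_\theta$ give a lift of $V$ over the tensor product of the $\calR_\theta$ over $\Zpbar$. This ring is a domain, since it is flat over $\Zpbar$ and $\Qpbar$ is algebraically closed. Thus, in proving theorems \ref{Thm: main} and \ref{Thm: rigid}, \emph{we may assume that $V$ is unipotent and that all $\rho_i$ are trivial on $H$}.

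\subsection{Multisegments}\label{SubSec: multisegments}
A multisegment is determined by its ranks, because $\rk_j\fm-\rk_{j+1}\fm=\sum_{t_i>j}[\xi_i(j)]$. To see that $\fm(V)$ exists, we may suppose that $V$ is unipotent. Then $\rad^jV=x^jV$, and $x^j$ induces an isomorphism
$$\big(V/(\ker x^j+xV)\big)(j)\simeq x^jV/x^{j+1}V.$$
So $\fm(V)$ is the sum of the segments $(\alpha,t)$, where $t\geq1$ and $\alpha$ runs with multiplicity over the eigenvalues of $\phi$ on
\begin{equation}\label{Eqn: tops}
(\ker x^t+xV)/(\ker x^{t-1}+xV).
\end{equation}
We call $\alpha$ the \emph{top} and $t$ the \emph{length} of $(\alpha,t)$. The lengths are the sizes of the Jordan blocks of $\sigma$. The multisegment is unchanged by an extension of algebraically closed fields. In characteristic zero we have $\rad^jV=N^jV$ for any monodromic $V$, which gives the description by $\WD(V)^\Frss$ stated in \S\ref{SubSec: statement}.

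\begin{lemma}\label{Lemma: semicontinuity}
Let $A$ be a valuation ring over $\Z_p$ with algebraically closed fraction field $F$ and residue field $\Omega$. Let $M$ be a finite free $A$-module with automorphisms $\sigma,\phi$ such that $\phi\sigma\phi^{-1}=\sigma^q$ and $\sigma$ is unipotent. If $\fm(M_F)=\sum(\beta_i,t_i)$, then $\fm(M_\Omega)\preceq\sum(\overline\beta_i,t_i)$.
\end{lemma}

\begin{proof}
The $\beta_i$ are units, being eigenvalues of $\phi$. The module $M\cap x^jM_F$ is a $\phi$-stable direct summand of $M$, and its reduction contains $x^jM_\Omega$. Compare the characteristic polynomials of $\phi$.
\end{proof}

\subsection{Tame shapes}\label{SubSec: tame shapes}
An \emph{orbit polynomial} is a polynomial $h=\prod_\zeta(X-\zeta)$, where $\zeta$ runs over one orbit of $\zeta\mapsto\zeta^q$ on the $p$-power roots of unity in $\Qpbar$. Over an algebraically closed field $F\supset\Qpbar$, the irreducible monodromic representations of $\Gamma_K$ are the representations $r(h,a)$, $a\in F^\times$, on which $\sigma$ has characteristic polynomial $h$ and $\phi^{\deg h}=a$. Two of them are isomorphic on inertia exactly when they have the same $h$.

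In the situation reached in \S\ref{SubSec: tame}, write $\rho_i=r(h_i,c_i)$, $d_i=\deg h_i$ and $a_i=c_i\psi_i(\phi)^{d_i}\in k^\times$. If $\chr k=0$, all $h_i$ are equal to $X-1$. A lift of shape $\bd$ satisfies
\begin{equation}\label{Eqn: tame lift}
\fm(\calV)=\sum_i(r(h_i,\widetilde a_i),t_i),\qquad\widetilde a_i\in\calR^\times,\qquad\lambda(\widetilde a_i)=a_i.
\end{equation}
Conversely, \eqref{Eqn: tame lift} gives a lift of shape $\bd$ over $\calR^\intal$. Indeed, the polynomial $c_iT^{d_i}-\widetilde a_i$ splits over this ring, and we take for $\chi_i(\phi)$ a root which specializes to $\psi_i(\phi)$. We therefore call $(h_i,a_i,t_i)_i$ a \emph{tame shape}. Its fusions are the multisegments $\sum_J(\beta_J,t_J)$ such that for every block $J$,
\begin{equation}\label{Eqn: tame fusion}
\text{the $h_i$, $i\in J$, are distinct},\qquad\beta_J^{d_i}=a_i\quad(i\in J),\qquad t_J=\sum_{i\in J}t_id_i.
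\end{equation}

\section{Stable lattice chains and unipotent lifts}\label{Sec: chains}

The aim of this section is to prove the following result.

\begin{theorem}\label{Thm: unipotent}
Let $V$ be a unipotent representation over $k$ with $\fm(V)\preceq\fn=\sum_J(\beta_J,t_J)$. Then $V$ has a lift of tame shape $(X-1,\beta_J,t_J)_J$.
\end{theorem}

\subsection{Preliminaries}
Fix $m\geq2$. For a $\Z_p$-algebra $R$, let $\be_0,\dots,\be_{m-1}$ be the standard basis of $R((x))^m$, and define $\be_i$ for $i\in\Z$ by $\be_{i+m}=x\be_i$. A \emph{chain} is a decreasing sequence $L=(L_i)_{i\in\Z}$ of $R[[x]]$-lattices such that $L_{i+m}=xL_i$ and each $L_i/L_{i+1}$ is an invertible $R$-module.

Let $\widetilde W$ be the group of bijections $w:\Z\to\Z$ with $w(j+m)=w(j)+m$. Let $\len$ be its length function and put $\deg w=\frac1m\sum_{j=0}^{m-1}(w(j)-j)$. The simple reflection $s_i$ exchanges $i+am$ and $i+1+am$ for all $a$. Let $L^w_i$ be the lattice generated by the $\be_{w(j)}$ with $j\geq i$. Put $E=L^{\mathrm{id}}$, and let $B\subset\GL_m(R[[x]])$ be the Iwahori group stabilizing $E$. We use the following standard facts about the affine flag variety over $\Z_p$ and about affine permutations (see \cite{Fal}, \cite[\S 8.3]{BB}).
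\begin{enumerate}[(F1)]
\item The $B$-orbits $C_w$ of the chains $L^w$ stratify the space of chains. A chain over a field has \emph{position} $w$ if it lies in $C_w$. This means that $L_b\cap E_a\neq L_b\cap E_{a+1}$ exactly when $w^{-1}(a)\geq b$.
\item $C_w$ is an affine space of dimension $\len w$, and the orbit map has a section. The closure of $C_w$ is projective, and its boundary consists of cells of smaller length.
\item If $j<j'$, $j\not\equiv j'\bmod m$ and $w(j)<w(j')$, then multiplying $w$ on the right by the periodic transposition of $j,j'$ increases its length. The elements of length zero are the shifts $j\mapsto j+n$.
\item Let $L$ have position $w$. The chains which agree with $L$ at all indices not congruent to $i+1$ correspond to the lines in $L_i/L_{i+2}$. Exactly one of them has the shorter of $w,ws_i$ as its position. All the others have the longer one.
\end{enumerate}

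Let $f$ act on $R((x))^m$ by the substitution $x\mapsto f(x)$ in each coordinate. Since $q\in\Z_p^\times$, this action fixes every $L^w$. A \emph{Frobenius operator} is a map $\phi=g\circ f$ with $g\in B$. It is $R$-linear and satisfies $\phi x=f(x)\phi$. It preserves $E$, hence it preserves positions. It acts on $E_i/E_{i+1}$ by a unit $\kappa(i)$, and $\kappa(i+m)=q\kappa(i)$. If $L$ is a $\phi$-stable chain, let $\kappa'(j)$ be the scalar by which $\phi$ acts on $L_j/L_{j+1}$. If $L$ has position $w$, then $\kappa'=\kappa\circ w$.

To work with schemes of finite type, fix integers $n$ and $c$. Let $\calF$ be the reduced union of the cells $C_w$ with $\deg w=n$ and $\len w\le c$. Replace $B$ by its image modulo a high power of $x$, so that it still acts on $\calF$ and on the finite rank quotients of lattices used below. Let $\delta$ be the relative dimension of this group over $\Z_p$. Consider the closed subscheme
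$$Z=\{(\phi,L):\phi L=L\}\subset Bf\times\calF,$$
and let $Z_w^\circ$ be its part over $C_w$.

By (F2), $Z_w^\circ$ is isomorphic to $C_w\times B_wf$, where $B_w$ is the stabilizer of $L^w$. This stabilizer consists of the matrices whose diagonal entries are units and whose other entries are divisible by prescribed powers of $x$. Hence
\begin{equation}\label{Eqn: stratum}
Z_w^\circ\simeq\Gm^m\times\mathbb A^{\delta-m}\quad\text{over }\Z_p,
\end{equation}
and the first projection is $(\kappa(0),\dots,\kappa(m-1))$. Let $Z_w$ be the reduced closure of $Z_w^\circ$. It is integral and flat over $\Z_p$, and the identity $\kappa'=\kappa\circ w$ holds on all of it.

\subsection{Changing one lattice}
\begin{lemma}\label{Lemma: convolution}
Let $s=s_i$, and let $v$ have degree $n$ with $\len v<\len vs\le c$. Let $(\phi,L)\in Z_v(k)$. Let $L'$ be the chain obtained from $L$ by choosing, as in (F4), a line of $L_i/L_{i+2}$ on which $\phi$ acts by $\kappa'(i)$. Then $(\phi,L')\in Z_{vs}(k)$.
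\end{lemma}

\begin{proof}
Over $Z_v$, consider the rank two bundle $P=L_i/L_{i+2}$ and the map
$$\gamma=\phi-\kappa'(i):P\to L_{i+1}/L_{i+2}.$$
Let $D\subset Z_v$ be its zero locus. Let $Y\subset\mathbb P(P)$ be the scheme of lines killed by $\gamma$, with its reduced structure. Changing the chain defines a morphism $Y\to Z$, and we must show that its image lies in $Z_{vs}$.

We claim that $D$ has codimension at least two in $Z_v$. Suppose that $z\in D$ has codimension at most one in $Z_v$, and let $u$ be the position of its chain. At $z$ we have $\kappa'(i)=\kappa'(i+1)$.

If $z$ has characteristic $p$, then by the dimension formula its residue field has transcendence degree $\delta$ over $\F_p$. By \eqref{Eqn: stratum} for $u$, the elements $\kappa'(i),\dots,\kappa'(i+m-1)$ are algebraically independent. This is a contradiction.

So $z$ has characteristic zero and transcendence degree at least $\delta-1$ over $\Q_p$. By \eqref{Eqn: stratum} again, $\kappa'(i+1),\dots,\kappa'(i+m-1)$ are algebraically independent. As $q$ is not a root of unity, the only coincidences among the $\kappa'(j)$, $j\in\Z$, are $\kappa'(i+am)=\kappa'(i+1+am)$. Now $\kappa\circ u=\kappa'=\kappa\circ v$ at $z$. So $v^{-1}u$ preserves $\kappa'$, and $u\in\{v,vs\}$. By (F2) we have $\len u\le\len v$, hence $u=v$.

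It remains to compute $D$ on the open set $Z_v^\circ$, where we may conjugate $L$ to $L^v$. Then $P$ has basis $\be_{v(i)},\be_{v(i+1)}$. Since $v(i)<v(i+1)$, the group $B_v$ contains the elementary matrices which add a scalar multiple of $\be_{v(i+1)}$ to $\be_{v(i)}$. So the off-diagonal entry of $\phi$ on $P$ is, up to a unit, one of the affine coordinates in \eqref{Eqn: stratum}. The locus $D$ is given by the vanishing of this coordinate and by $\kappa(v(i))=\kappa(v(i+1))$. It has codimension two, and the claim follows.

The subset $Y$ of $\mathbb P(P)$ is the zero locus of a section of a line bundle. By Krull's principal ideal theorem, its components have codimension at most one, so by the claim none of them lies over $D$. Over $Z_v\setminus D$, the map $Y\to Z_v$ is an isomorphism. Hence $Y$ is irreducible. At its generic point, $L$ has position $v$ and $\kappa'(i)\neq\kappa'(i+1)$. There the kernel of $\gamma$ differs from $L_{i+1}/L_{i+2}$, so the new chain has position $vs$ by (F4). Thus $Y$ maps into $Z_{vs}$.
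\end{proof}

\subsection{Closure relations}
Fix a function $\kappa:\Z\to k^\times$ with $\kappa(i+m)=q\kappa(i)$. For $w\in\widetilde W$ and $a,b\in\Z$, consider the finite multiset
$$\Delta_w(a,b)=\{\kappa(w(j)):j<b,\ w(j)\geq a\}.$$
Let $\Delta_w^\alpha(a,b)$ be the multiplicity of $\alpha$ in it. We have the periodicity $\Delta_w(a+m,b+m)=q\Delta_w(a,b)$. If $\phi$ has diagonal $\kappa$ and stabilizes a chain $L$ of position $w$, then by (F1), $\Delta_w(a,b)$ is the multiset of eigenvalues of $\phi$ on $E_a/(E_a\cap L_b)$.

We write $u\le_\kappa w$ if $\deg u=\deg w$, $\kappa\circ u=\kappa\circ w$, and $\Delta_u(a,b)\subset\Delta_w(a,b)$ for all $a,b$.

\begin{lemma}\label{Lemma: lifting}
Suppose $u\le_\kappa w$. Put $\kappa'=\kappa\circ w$ and $s=s_i$, and write $y^-$ for the shorter of $y,ys$.
\begin{enumerate}
\item If $\kappa'(i)\neq\kappa'(i+1)$, then $us\le_\kappa ws$.
\item If $\kappa'(i)=\kappa'(i+1)$, then $u^-\le_\kappa w^-$.
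\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in\{u,w\}$ and $\beta=\kappa'(i+1)$. We have $\Delta_{ys}(a,b)=\Delta_y(a,b)$ unless $b\equiv i+1\bmod m$. By periodicity it suffices to treat $b=i+1$. For $\alpha\neq\beta$, the multiplicity of $\alpha$ in $\Delta_{ys}(a,i+1)$ in case (1), and in $\Delta_{y^-}(a,i+1)$ in case (2), is $\Delta_y^\alpha(a,i)$. In case (1),
$$\Delta^\beta_{ys}(a,i+1)=\Delta_y^\beta(a,i+2).$$
In case (2), the inequality $y^-(i)<y^-(i+1)$ gives
$$\Delta^\beta_{y^-}(a,i+1)=\max\{\Delta^\beta_y(a,i),\ \Delta^\beta_y(a,i+2)-1\}.$$
All these expressions are monotone in $\Delta_y$.
\end{proof}

\begin{proposition}\label{Prop: closure}
Let $(\phi,L)\in Z(k)$ have diagonal $\kappa$ and position $u$. If $u\le_\kappa w$ and $\len u+\len w\le c$, then $(\phi,L)\in Z_w(k)$.
\end{proposition}

\begin{proof}
We use induction on $\len w$. If $\len w=0$, then $w(j)=j+n$ and $\Delta_w(j+n+1,j+1)$ is empty. So $u(j)\le j+n$ for all $j$. As $\deg u=n$, we get $u=w$, and the assertion is clear.

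Otherwise write $w=vs$ with $s=s_i$ and $\len v<\len w$. We define a $\phi$-stable chain $L^*$ by choosing a line in $L_i/L_{i+2}$. If $\kappa'(i)\neq\kappa'(i+1)$, take the eigenline for $\kappa'(i)$. This exchanges the two eigenvalues, so $L^*$ has position $us$. If $\kappa'(i)=\kappa'(i+1)$, take the unique line giving the position $u^-$. It is stable because $\phi$ preserves positions.

In both cases, lemma \ref{Lemma: lifting} and the induction hypothesis give $(\phi,L^*)\in Z_v(k)$. Moreover $\phi$ acts by the same scalar on $L_{i+1}/L_{i+2}$ and on $L^*_i/L^*_{i+1}$. So lemma \ref{Lemma: convolution}, applied to $(\phi,L^*)$, gives $(\phi,L)\in Z_w(k)$.
\end{proof}

\subsection{Construction of unipotent lifts}\label{SubSec: unipotent}
Call $y\in\widetilde W$ \emph{positive} if $y(j)\geq0$ for all $j\geq0$. In that case, for $0\le j<m$ write $y(j)=i_j+l_jm$ with $0\le i_j<m$, and put
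$$\fm_\kappa(y)=\sum_{j=0}^{m-1}(\kappa(i_j),l_j).$$
Then $\deg y=\sum l_j$ and
\begin{equation}\label{Eqn: ranks}
\rk_a\fm_\kappa(y)=\Delta_y(am,0)\qquad(a\geq0).
\end{equation}
A chain has positive position exactly when $L_0\subset E_0$. If it is $\phi$-stable of position $y$, then $E_0/L_0$ is a unipotent representation with $\sigma=1+x$. Since $x^a(E_0/L_0)=E_{am}/(E_{am}\cap L_0)$, its multisegment is $\fm_\kappa(y)$.

\begin{proof}[Proof of theorem \ref{Thm: unipotent}]
\emph{Step 1: a presentation of $V$.} Choose a surjection from a free $k[[x]]$-module to $V$ which is bijective modulo $x$. Lift $\phi$ to an $f$-semilinear endomorphism of the free module. It is bijective by Nakayama's lemma, and it is triangular modulo $x$ in a suitable basis. If necessary, add free summands which map to zero and on which $\phi=f$, so that the rank $m$ is at least two. We obtain a Frobenius operator $\phi$ and a stable lattice $L_0\subset E_0$ with $V\simeq E_0/L_0$. A stable flag in $L_0/xL_0$ extends $L_0$ to a stable chain $L$. Let $\kappa$ be the diagonal of $\phi$, let $u$ be the position of $L$, and put $\kappa'=\kappa\circ u$. Then $\fm_\kappa(u)=\fm(V)$.

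\emph{Step 2: the choice of $w$.} The multiset of tops of a multisegment is $\rk_0-\rk_1$. So the tops of $\fn$ are among those of $\fm(V)$, and we can write $\fn=\sum_{i=0}^{m-1}(\kappa(i),l_i')$ with $l_i'\geq0$. The expression
$$\sum_i[q^{l_i'}\kappa(i)]=\sum_i[\kappa(i)]+(\rk_0\fn)(1)-\rk_0\fn$$
depends on $\fn$ only through $\rk_0\fn=\rk_0\fm(V)$. It is therefore equal to $\sum_{j=0}^{m-1}[\kappa'(j)]$. Hence there is a positive $w$ with $\kappa\circ w=\kappa'$ and $\fm_\kappa(w)=\fn$. There are finitely many such $w$, and we choose one of maximal length. It has degree $\dim V=\deg u$.

These conditions on $w$ are preserved by multiplying on the right by the transposition of two elements of $[0,m)$ with the same value of $\kappa'$. They are also preserved by multiplying on the left by the transposition of two elements with the same value of $\kappa$. By (F3), it follows for every $\alpha$ that $w$ is decreasing on $S'_\alpha=\{0\le j<m:\kappa'(j)=\alpha\}$ and that $w^{-1}$ is decreasing on $S_\alpha=\{0\le i<m:\kappa(i)=\alpha\}$.

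\emph{Step 3: $u\le_\kappa w$.} By \eqref{Eqn: ranks} and the hypothesis, $\Delta_u(am,0)\subset\Delta_w(am,0)$ for $a\geq0$. This also holds for $a<0$, since for positive $y$ the multiset $\Delta_y(am,0)$ is then the union of $\Delta_y(0,0)$ and $\{\kappa(i):am\le i<0\}$. By periodicity, $\Delta_u(a,b)\subset\Delta_w(a,b)$ whenever $m$ divides both $a$ and $b$.

For $y\in\{u,w\}$ we have
\begin{align*}
\Delta_y^\alpha(a,b)&\le\min\{\Delta_y^\alpha(0,b),\ \Delta_y^\alpha(m,b)+\#(S_\alpha\cap[a,m))\}&&(0\le a\le m),\\
\Delta_y^\alpha(a,b)&\le\min\{\Delta_y^\alpha(a,m),\ \Delta_y^\alpha(a,0)+\#(S'_\alpha\cap[0,b))\}&&(0\le b\le m).
\end{align*}
Both are equalities for $y=w$. Indeed, by step 2, the $i\in S_\alpha$ with $w^{-1}(i)<b$ form a final segment of $S_\alpha$, and the $j\in S'_\alpha$ with $w(j)\geq a$ form an initial segment of $S'_\alpha$. With periodicity, the first formula extends the inclusion to all $a$ when $m$ divides $b$. The second formula then extends it to all $a$ and $b$.

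\emph{Step 4: the lift.} Take $n=\dim V$ and $c=\len u+\len w$. By proposition \ref{Prop: closure}, $(\phi,L)$ is a $k$-point of $Z_w$. Let $\calR$ be the local ring of $Z_w$ at its image, and let $\lambda:\calR\to k$ be the corresponding map. The ring $\calR$ is a domain containing $\Z_p$. The closed condition $L_0\subset E_0$ holds on $Z_w^\circ$, hence on $Z_w$. So $\calT=E_0/L_0$ is a finite free $\calR$-module whose formation commutes with base change. With $\sigma=1+x$, it is a big Galois representation which specializes to $V$. The generic point of $Z_w$ has position $w$. Hence $\fm(\calV)=\fm_{\widetilde\kappa}(w)$, where $\widetilde\kappa:\Z\to\calR^\times$ is the diagonal of the universal Frobenius operator. Since $\lambda\circ\widetilde\kappa=\kappa$, this lift has the required shape.
\end{proof}

\section{Specializations of big Galois representations}\label{Sec: main}

By \S\ref{SubSec: tame} and \S\ref{SubSec: tame shapes}, theorem \ref{Thm: main} follows from the next statement.

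\begin{theorem}\label{Thm: tame}
Let $V$ be a unipotent representation over $k$ and let $(h_i,a_i,t_i)_{1\le i\le\nu}$ be a tame shape. Then $V$ has a lift of this shape if and only if $\fm(V)\preceq\fn$ for some fusion $\fn$ of the shape. If $k=\Fpbar$, such a lift can then be found over $\Zpbar$.
\end{theorem}

\subsection{Characteristic zero}
Here all $h_i$ are equal to $X-1$, and the only fusion is $\sum(a_i,t_i)$. Sufficiency is theorem \ref{Thm: unipotent}. For necessity, apply lemma \ref{Lemma: semicontinuity} to a valuation ring of the algebraic closure of the fraction field of $\calR$ which dominates $\calR_{\ker\lambda}$.

\subsection{The universal family of a given type}
Let $\calC$ be a conjugacy class of $\GL_n$ over a field, stable under the $q$-th power map. Let $S(\calC)$ be the variety of pairs $(\sigma,\phi)$ with $\sigma\in\calC$ and $\phi\sigma\phi^{-1}=\sigma^q$. It is a homogeneous bundle over $\calC$ whose fibres are cosets of centralizers. So it is smooth and geometrically irreducible of dimension $n^2$ (\textit{cf.} \cite[\S 2.2]{Sh2}).

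Let $\tau=(h_i,t_i)_i$ and $n=\sum t_id_i$. Let $\calO\subset\Zpbar$ be the ring of integers of a finite extension of $\Q_p$ containing the roots of all $h_i$. Let $\calX_\tau^\circ$ be the locus in $(\GL_n^2\times\Gm^\nu)_{\calO[1/p]}$ of the triples $(\sigma,\phi,(b_i))$ such that $(\sigma,\phi)$ is a representation with multisegment $\sum(r(h_i,b_i),t_i)$.

On this locus $\sigma$ lies in a fixed class $\calC$. For each pair $(h,t)$, choose a root $\zeta$ of $h$ and replace $x$ by $\sigma-\zeta$ in \eqref{Eqn: tops}. This gives a vector bundle on $S(\calC)$. The condition defining $\calX_\tau^\circ$ is that the $b_i$ with $(h_i,t_i)=(h,t)$ enumerate the eigenvalues of $\phi^{\deg h}$ on this bundle. Thus $\calX_\tau^\circ$ is the support of a finite flat cover of $S(\calC)$. It is locally closed and equidimensional of dimension $n^2$.

Let $\calX_\tau$ be its reduced closure in $(\GL_n^2\times\Gm^\nu)_\calO$. A lift satisfying \eqref{Eqn: tame lift}, with a choice of basis, gives a morphism $\Spec\calR\to\calX_\tau$. Conversely, the coordinate ring of each irreducible component of $\calX_\tau$ carries a big Galois representation with multisegment $\sum(r(h_i,b_i),t_i)$. Therefore
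\begin{equation}\label{Eqn: universal}
V\text{ has a lift of shape }(h_i,a_i,t_i)_i\iff(V,(a_i))\in\calX_\tau(k).
\end{equation}
The choice of a basis of $V$ does not matter, since $\calX_\tau$ is stable under conjugation.

Let $\eta$ be the generic point of a component of the special fibre of $\calX_\tau$. Choose a valuation ring $A$ with algebraically closed fraction field $F$, and a map $\Spec A\to\calX_\tau$ which sends the generic point into $\calX_\tau^\circ$ and the closed point to $\eta$. Let $\Omega$ be the residue field of $A$. We get a representation $M$ over $A$ and units $b_i\in A$. Put $U=M_\Omega$.

\begin{lemma}\label{Lemma: generic points}
The representation $U$ is a direct sum of representations on each of which $\sigma$ acts by a single unipotent Jordan block. Its multisegment is a fusion of $(h_i,\overline b_i,t_i)_i$.
\end{lemma}

\begin{proof}
Let $e$ be the order of $q$ modulo $p$. By the dimension formula, $\eta$ has transcendence degree $n^2$ over $\F_p$. Each $\overline b_i$ is an eigenvalue of $\phi^{d_i}$, so the image of $\eta$ in $\GL_n^2$ has the same transcendence degree. It is therefore the generic point of $S(\calC')$ for a unipotent class $\calC'$ in characteristic $p$.

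On $S(\calC')$, the condition that $\phi^e$ has distinct eigenvalues on the cokernel of $x$ is open. It is nonempty, as one sees from direct sums of modules $\Omega[x]/(x^t)$ with $\phi=\beta f$. So the tops of the segments of $\fm(U)$ have distinct $e$-th powers.

Choose $d=ep^c$ so large that $\phi^d$ commutes with the semisimple part of $\sigma$ on $M_F$. The tops also have distinct $d$-th powers. Group the generalized eigenspaces of $\phi^d$ on $M_F$ according to the residue of the eigenvalue. The corresponding factors of the characteristic polynomial are comaximal in $A[T]$, so this gives a direct sum decomposition of $M$. Conjugation by $\phi^d$ multiplies the logarithm of the unipotent part of $\sigma$ by $q^d\equiv1\bmod p$. Hence each summand is stable under $\sigma$ as well as $\phi$. We may index the nonzero summands $M_J$ by the blocks of a partition, in such a way that $\fm(M_{J,F})=\sum_{i\in J}(r(h_i,b_i),t_i)$.

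The operator $\phi^d$ has a single eigenvalue on $U_J=M_{J,\Omega}$. So $\fm(U_J)$ is a single segment $(\beta_J,t_J)$, and $t_J=\sum_{i\in J}t_id_i$. In particular $U_J$ is a cyclic $\Omega[\sigma]$-module. By Nakayama's lemma, $M_J$ is a cyclic $A[\sigma]$-module. This forces the $h_i$, $i\in J$, to be distinct.

Consequently $M_{J,F}/h_i(\sigma)M_{J,F}\simeq r(h_i,b_i)$ for $i\in J$. The reduction of the image of $M_J$ in this quotient is a nonzero quotient of $U_J$ on which $\phi^{d_i}=\overline b_i$. Every nonzero quotient of $U_J$ surjects onto $U_J/xU_J=\beta_J$. Hence $\beta_J^{d_i}=\overline b_i$, and \eqref{Eqn: tame fusion} holds.
\end{proof}

\subsection{Characteristic $p$}
\begin{proof}[Proof of theorem \ref{Thm: tame} when $\chr k=p$]
Suppose that $V$ has a lift of the given shape. By \eqref{Eqn: universal}, the point $(V,(a_i))$ lies in the closure of a point $\eta$ as above. By lemma \ref{Lemma: generic points}, the multisegment at $\eta$ is a fusion. Take a valuation ring of the algebraic closure of the residue field of $\eta$ which dominates the local ring of $\overline{\{\eta\}}$ at our point. The relations \eqref{Eqn: tame fusion} are preserved by reduction to its residue field. The reduced tops are roots of the $a_i$, so after embedding this residue field and $k$ compatibly in a common field, they lie in $k$. Lemma \ref{Lemma: semicontinuity} now gives $\fm(V)\preceq\fn$ for a fusion $\fn$ of $(h_i,a_i,t_i)_i$.

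Conversely, suppose $\fm(V)\preceq\sum_J(\beta_J,t_J)$, where \eqref{Eqn: tame fusion} holds. Let $\upsilon=(X-1,t_J)_J$ and form $\calX_\upsilon$ over $\calO$. By theorem \ref{Thm: unipotent}, $(V,(\beta_J))\in\calX_\upsilon(k)$. Let $J(i)$ be the block containing $i$, and consider the morphism
$$\pi:(\sigma,\phi,(b_J)_J)\mapsto(\sigma,\phi,(b_{J(i)}^{d_i})_i).$$
It sends $(V,(\beta_J))$ to $(V,(a_i))$. By \eqref{Eqn: universal}, it suffices to show that $\pi$ maps the special fibre of $\calX_\upsilon$ into $\calX_\tau$. As $\calX_\tau$ is closed, we may check this at each generic point $\eta$ of that special fibre.

Apply lemma \ref{Lemma: generic points} to $\upsilon$ and $\eta$. It gives $U=\bigoplus_JU_J$ with $\fm(U_J)=(\overline b_J,t_J)$. Identify $U_J$ with $\Omega[X]/(X-1)^{t_J}$, with $\sigma$ acting as $X$. Then $\phi$ has the form $g(X)\mapsto c_J(X)g(X^q)$, where $c_J(1)=\overline b_J$. Put
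$$P_J=\prod_{i\in J}h_i^{t_i},\qquad M_J'=A[X]/(P_J).$$
The polynomial $P_J$ reduces to $(X-1)^{t_J}$, and $P_J(X)$ divides $P_J(X^q)$. Lift $c_J$ to $\widetilde c_J\in A[X]$, and define $\sigma=X$ and $\phi(g)=\widetilde c_J(X)g(X^q)$ on $M_J'$. These operators lift those of $U_J$. So they are invertible, and they satisfy $\phi\sigma=\sigma^q\phi$.

Since the $h_i$, $i\in J$, are distinct, $M'_{J,F}$ is the direct sum of the representations $F[X]/(h_i^{t_i})$. The multisegment of such a summand is $(r(h_i,b_i'),t_i)$, where $b_i'$ is the scalar by which $\phi^{d_i}$ acts on $A[X]/(h_i)$. This module surjects onto $U_J/xU_J$, so $b_i'$ reduces to $\overline b_J^{\,d_i}$. Thus $\bigoplus_JM_J'$ and the $b_i'$ define an $A$-point of $\calX_\tau$ with closed point $\pi(\eta)$, as required.

Finally let $k=\Fpbar$. Let $R$ be the completed local ring at $(V,(a_i))$ of a component of $\calX_\tau$ through this point. It is a complete Noetherian local $\calO$-algebra with finite residue field. So $R[1/p]$ is a Jacobson ring whose maximal ideals have residue fields finite over $\Q_p$. Choose a nonzero function $g$ on the component which vanishes outside $\calX_\tau^\circ$. By flatness of completion, $pg$ is not nilpotent in $R$. Hence there is a local $\calO$-algebra homomorphism $R\to\Zpbar$ which does not kill $g$. After composing it with an automorphism of $\Zpbar$ over $\calO$, it reduces to the given $\Fpbar$-point. This gives a lift over $\Zpbar$.
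\end{proof}

\begin{remark}\label{Remark: symplectic}
For other groups, Frobenius-semisimplification can change the shapes of the lifts. Let $N$ be a nilpotent element of Jordan type $(4,2)$ in the symplectic Lie algebra in six variables over $\Qpbar$. Its centralizer is the semidirect product of a finite group and a unipotent group with positive Jacobson--Morozov weights. So the symplectic matrices $\phi$ with $\phi N\phi^{-1}=qN$ lie in finitely many semisimple conjugacy classes. These classes are closed. Hence every member of a symplectic family with this generic monodromy has semisimple Frobenius.

One such matrix $\phi_0$ has $q^{1/2}$ as a double eigenvalue, so it commutes with a symplectic unipotent $u\neq1$. The Weil-Deligne representation $(\phi_0,0)$ is a specialization of $(\phi_0,TN)$ over $\Qpbar[T]$. But $(\phi_0u,0)$ has no symplectic lift with monodromy of type $(4,2)$.
\end{remark}

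\section{Rigid specializations}\label{Sec: rigid}

\subsection{Linked segments}
Following Zelevinsky, we say that $(\alpha,t)$ is \emph{linked to} $(\alpha',t')$ if there is an integer $c$ with
\begin{equation}\label{Eqn: linked}
\alpha'=q^c\alpha,\qquad0<c\le t<c+t'.
\end{equation}
In characteristic $p$, a segment is linked to itself exactly when its length is at least the order $e$ of $q$ modulo $p$. In characteristic zero this never happens. A multisegment is \emph{unlinked} if none of its segments is linked to itself or to another of its segments.

\begin{lemma}\label{Lemma: linked}
Let $V$ be a unipotent representation over $k$.
\begin{enumerate}
\item $\Hom_{W_K}(V,V(1))=0$ if and only if $\fm(V)$ is unlinked.
\item Let $\mu(\alpha)$ be the multiplicity of $\alpha$ in $V$, and let $\fn$ satisfy $\rk_0\fn=[V]$. The multiplicity of $q^j\alpha$ in $\rk_j\fn$ is at most $\min_{0\le i\le j}\mu(q^i\alpha)$. Equality holds if $\fn$ is unlinked.
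\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\Hom_{W_K}(V,V(1))$ is the $q^{-1}$-eigenspace for conjugation by $\phi$ on $\End_{k[x]}V$. Present $V$ as in \S\ref{SubSec: unipotent} and conjugate by $B$, so that $L=L^u$. Then $V$ is graded by giving $\be_a$ degree $a$. The operator $x$ is homogeneous, and $\phi$ is the sum of the diagonal operator $\phi_0:\be_a\mapsto\kappa(a)\be_a$ and of terms of positive degree. So $\phi$ and $\phi_0$ have the same eigenvalues on the graded space $\End_{k[x]}V$.

For an ordered pair of segments $(\alpha,t)$, $(\alpha',t')$, consider the maps which send the generator of the second Jordan block to $x^{c-1}$ times the generator of the first. They are defined and nonzero exactly when $0<c\le t<c+t'$. Together they form a basis of $\End_{k[x]}V$, on which $\phi_0$ has the eigenvalues $q^{c-1}\alpha/\alpha'$. This proves (1).

(2) For each segment $(\beta,t)$ of $\fn$ and each $c\in\Z$ with $\beta=q^c\alpha$, take the interval of integers $[c,c+t-1]$. The multiplicity in question is the number of these intervals containing $[0,j]$, and $\mu(q^i\alpha)$ is the number containing $i$. This gives the inequality. If it is strict, then the intervals not containing $[0,j]$ cover $[0,j]$. Among them, choose one containing $0$ whose right end $b<j$ is maximal, and then one containing $b+1$. The second interval does not contain $0$, so the corresponding segments are linked.
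\end{proof}

\begin{proof}[Proof of theorem \ref{Thm: rigid}]
We may assume that $V$ is unipotent. By theorem \ref{Thm: unipotent}, it has a lift with unipotent inertia whose segments have the same lengths as those of $\fm(V)$.

Suppose $\Hom_{W_K}(V,V(1))=0$. By lemma \ref{Lemma: linked}, $\fm(V)$ is unlinked and maximal for $\preceq$. By theorem \ref{Thm: tame}, it is a fusion of the shape of any lift. In characteristic $p$, its segments have length less than $e$, whereas $e$ divides $d_i$ if $h_i\neq X-1$. So in either characteristic all $h_i$ are equal to $X-1$, and the blocks of the fusion are singletons. This gives \eqref{Eqn: rigid} and determines the inertial type.

Now suppose that $\fm(V)$ is not unlinked. If two different terms of $\fm(V)$ satisfy \eqref{Eqn: linked}, replace them by their union $(\alpha,c+t')$ and their intersection $(\alpha',t-c)$. This gives a multisegment $\fn\succeq\fm(V)$ with a different multiset of lengths. Theorem \ref{Thm: unipotent} provides a lift of another inertial type, for which the rank of some power of $x$ drops.

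Otherwise $\chr k=p$ and some segment $(\alpha,t)$ has $t\geq e$. Let $h$ be the orbit polynomial of a primitive $p$-th root of unity. It has degree $e$. So $(\alpha,t)$ is a fusion of the shape consisting of $(X-1,\alpha,t-e)$ and $(h,\alpha^e,1)$, the first being omitted if $t=e$. By theorem \ref{Thm: tame}, $V$ has a lift on which inertia is not unipotent.
\end{proof}

\subsection{Rings which are not domains}
The coefficient ring is assumed to be a domain in \cite{Saha} (see the discussion in \cite[\S 1.5]{Saha}). Near a point where $\Hom(V,V(1))$ vanishes, the conclusions about monodromy and Euler factors hold over any ring.

\begin{proposition}\label{Prop: local rings}
Let $R$ be a local $\Q_p$-algebra and let $M$ be a monodromic representation on a finite free $R$-module. Suppose that its geometric closed fibre $V$ satisfies $\Hom_{W_K}(V,V(1))=0$. Then $M/N^jM$ is free for all $j$. The module $M^{I_K}$ is free and commutes with base change. In particular, the ranks of the powers of $N$ are constant on $\Spec R$, and $\det(1-X\phi^{-1}\mid M^{I_K})$ specializes to the inverse of the Euler factor at every point.
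\end{proposition}

\begin{proof}
By faithfully flat descent, we may assume that $R$ is strictly Henselian, and hence a $\Qpbar$-algebra. By \eqref{Eqn: Clifford}, we may assume that $M$ is unipotent. Hensel's lemma gives $M=\bigoplus_\alpha M_\alpha$, according to the residual eigenvalues of $\phi$. As $\phi N\phi^{-1}=qN$, we have $NM_\alpha\subset M_{q\alpha}$.

By lemma \ref{Lemma: linked}, the residual rank of $N^j:M_\alpha\to M_{q^j\alpha}$ is the rank of $M_{q^i\alpha}$ for some $0\le i\le j$. So in the factorization $M_\alpha\to M_{q^i\alpha}\to M_{q^j\alpha}$, the first map is residually surjective and the second is residually injective. Hence the first is surjective and the second is split injective. This shows that $M/N^jM$ is free.

It follows that $\ker N$ is a direct summand which commutes with base change. The same holds for $M^{I_K}=(\ker N)^{I_K}$, because $I_K$ acts on $\ker N$ through a finite group.
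\end{proof}

\section{Specializations of pseudorepresentations}\label{Sec: pseudo}

Let $\scrO\supset\Z_p$ be a Noetherian domain, let $\calR=\scrO^\intal$, and let $F$ be the fraction field of $\calR$. Let $G$ be a group with a homomorphism $W_K\to G$, for example a global Galois group. Let $\Sigma$ be a semisimple representation of $G$ over $F$ whose characteristic polynomials have coefficients in $\scrO$. Assume that $\calV=\Sigma|_{W_K}$ is monodromic, and write it as in \eqref{Eqn: generic}. For a $\Zpbar$-algebra homomorphism $\lambda:\calR\to k$, let $\Sigma_\lambda$ be the semisimple representation of $G$ over $k$ with the specialized characteristic polynomials (\cite[Theorem 2.12]{Che}).

In \cite[Theorem 5.6]{Saha}, the irreducible summands of $\Sigma$ are required to stay irreducible and to become pure. Neither condition is imposed below. For a related inequality in characteristic zero, see \cite[\S 7.8.4]{BC}.

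\begin{theorem}\label{Thm: pseudo}
Let $V=\Sigma_\lambda|_{W_K}$ and $\psi_i=\lambda\circ\chi_i$. Then $\fm(V)\preceq\fn$ for some fusion $\fn$ of $(\psi_i,\rho_i,t_i)_i$. If $\Hom_{W_K}(V,V(1))=0$, then \eqref{Eqn: rigid} holds.
\end{theorem}

\begin{proof}
Choose $g_1,\dots,g_r\in\Sigma(G)$ which form a basis of the $F$-span of $\Sigma(G)$. The trace form on this semisimple algebra is nondegenerate. So $y\mapsto(\tr(yg_i))_i$ embeds the $\scrO$-span of $\Sigma(G)$ in $\scrO^r$, and this span is finitely generated.

Let $A$ be a valuation ring of $F$ dominating $\calR_{\ker\lambda}$. The $A$-module $M$ generated by the $G$-translates of a basis of $\Sigma$ is finitely generated, hence free. Enlarge $k$ so that it contains the residue field of $A$, compatibly with $\lambda$. Then $M|_{W_K}$ is a lift of $M_k|_{W_K}$ of the given shape. By theorem \ref{Thm: main}, $\fm(M_k|_{W_K})\preceq\fn$ for a fusion $\fn$.

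By the Brauer--Nesbitt theorem, $\Sigma_\lambda$ is the semisimplification of $M_k$ as a representation of $G$. For an exact sequence $0\to U'\to U\to U''\to0$ of representations of $W_K$, the map $\rad^jU\to\rad^jU''$ is surjective and its kernel contains $\rad^jU'$. So $\fm(U'\oplus U'')\preceq\fm(U)$. Hence $\fm(V)\preceq\fm(M_k|_{W_K})\preceq\fn$. By theorem \ref{Thm: main}, $V$ itself has a lift of the given shape. The last assertion now follows from theorem \ref{Thm: rigid}.
\end{proof}

\section{Lifts of mod $p$ representations}\label{Sec: mod p}

A monodromic representation of $W_K$ over $\Zpbar$ is defined over the integers of a finite extension of $\Q_p$, so it extends continuously to $\mathrm{Gal}(\overline K/K)$. Thus theorem \ref{Thm: main} also describes the lifts of continuous Galois representations over $\Fpbar$. We illustrate it in a case where many fusions are possible.

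\begin{theorem}\label{Thm: q=1}
Suppose $q\equiv1\bmod p$. Let $\overline r:\mathrm{Gal}(\overline K/K)\to\GL_n(\Fpbar)$ be continuous with trivial semisimplification. Let $\sigma_0\in\GL_n(\Qpbar)$ be conjugate to $\sigma_0^q$, with eigenvalues of $p$-power order. Let $P_1,P_2,\dots$ be its invariant factors, with $P_{j+1}\mid P_j$. Then $\overline r$ has a lift $r$ to $\Zpbar$ with $r(\sigma)$ conjugate to $\sigma_0$ over $\Qpbar$ if and only if the Jordan type of $\overline r(\sigma)$ is dominated by the partition $(\deg P_1,\deg P_2,\dots)$.
\end{theorem}

\begin{proof}
Let $(h_i,t_i)_i$ describe the Jordan form of $\sigma_0$. Since $\phi$ is unipotent on $\overline r$, all the $a_i$ and all the tops must be equal to $1$. Multisegments with all tops equal to $1$ are partitions, and $\preceq$ is the dominance order.

Any $j$ blocks of a fusion contain at most $j$ indices with a given orbit polynomial. So the sum of their lengths is at most $\deg P_1+\dots+\deg P_j$. Equality holds for all $j$ when the $j$-th block consists, for each orbit polynomial, of the index with the $j$-th largest $t_i$. Thus $(\deg P_j)_j$ is the greatest fusion, and theorem \ref{Thm: tame} gives the result.
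\end{proof}

In particular, such an $\overline r$ has a lift for every regular $\sigma_0$ as in the theorem. Taking $\sigma_0$ regular unipotent gives a Steinberg lift.

\end{document}
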